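\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{[#1]_\delta}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{example}[Theorem]{Example}
\numberwithin{equation}{section} \numberwithin{Theorem}{section}

\begin{document}
\title{On volume and mean curvature of parallel sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z\"ahle conjectured that the rescaled fractal curvatures of all orders $k>D-1$ of a self-similar set of dimension $D$ in $\rd$ coincide. Rataj and Winter confirmed this for $k=d$ and $k=d-1$. We disprove the conjecture, and show that for $k=d-2$ it is replaced by an inequality valid for general compact sets. For $d\le 3$ the inequality is strict for every self-similar set with the open set condition that is not flat. In higher dimensions the same holds if the set contains no segment or its rotation group is finite. For planar sets of dimension less than one we find the sharp inequality between the fractal Euler characteristic and the Minkowski content, and all self-similar sets attaining it. It follows that no change of normalization repairs the conjecture.
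\end{abstract}
\maketitle

\section{Introduction}
Let $A_r$ be the set of points within distance $r$ of a compact set $A\subset\rd$, $d\ge2$. Besides a volume $V_A(r)$ and a surface area, this parallel set has total curvatures $C_k(A_r)$, $k=0,\dots,d$, whenever $r$ is a regular value of the distance function. By a theorem of Fu \cite{Fu85}, almost every $r$ is regular if $d\le3$. Winter \cite{winter} and Z\"ahle \cite{Za11} introduced the rescaled limits of $C_k(A_r)$ as $r\to0$ under the name of fractal curvatures. The one of order $d$ is the Minkowski content.

It is natural to ask which of these numbers carry new information. Rataj and Winter \cite{RW10} proved that, for self-similar sets, the one of order $d-1$ is again the Minkowski content; see \cite{RW13} for general sets. Their paper records a conjecture of Z\"ahle, according to which the same happens for all orders $k>D-1$, where $D$ is the dimension of the set. Later work has dealt with existence, local versions and scaling exponents \cite{WZ13,RZ12,PW14}, and we know of no further result on the conjecture. It goes beyond \cite{RW10} exactly when $D<d-1$, and then it always includes the order $k=d-2$, that is, the total mean curvature.

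The rescaling is dictated by smooth submanifolds, for which $V_A''(r)=2\pi C_{d-2}(A_r)$ for small $r$. Put $\kappa_t=\pi^{t/2}/\Gamma(1+\frac t2)$, and let $\cM$ and $\cC$ be the logarithmic averages, as $r\to0$, of
\[
\frac{V_A(r)}{\kappa_{d-D}\,r^{d-D}}\qquad\text{and}\qquad\frac{2\pi C_{d-2}(A_r)}{(d-D)\kappa_{d-D}\,r^{d-2-D}}.
\]
The conjecture predicts $\cC=(d-1-D)\cM$. We show that for $d\le3$
\begin{equation}\label{main}
\cC>(d-1-D)\,\cM
\end{equation}
holds for \emph{every} self-similar set satisfying the open set condition, except those whose dimension equals that of their affine hull. In every $\rd$ we obtain \eqref{main} for such sets if they contain no segment or their rotation group is finite.

In Section~2 we write the total mean curvature as an integral over the graph of the convexified nearest point map. In Section~3 this is used to identify the difference of the two sides of \eqref{main} as a nonnegative contribution of the points with several nearest points. For planar sets of dimension $D<1$ we also prove the sharp bound
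\[
\cC\ge\frac{\sqrt\pi\,\Gamma(1-\frac D2)}{\Gamma(\frac{1-D}2)}\,\cM .
\]
Section~4 treats self-similar sets. Equality in \eqref{main} forces small empty balls to touch the set in connected sets. This happens for the Apollonian gasket, and the main step is to show that self-similarity excludes it. In the planar bound equality turns out to hold exactly for collinear self-similar sets. Thus $\cC/\cM$ is not a function of $d$ and $D$, and the conjecture is false whatever constants are used. We do not decide \eqref{main} for all self-similar sets spanning four or more dimensions; see the remark at the end.

The non-strict inequality has classical roots. In the plane it corresponds to $V_A''\le2\pi\chi(A_r)$, cf.\ Hartman \cite{Ha64}, and it is akin to the Heintze--Karcher inequality, proved for closed sets by Hug and Santilli \cite{HS22}. We use Minty's parametrization of a monotone graph (see \cite{AA99}) and Fu's description of parallel sets by means of subdifferentials. The functions $e_j$ below are densities of Hessian measures in the sense of \cite{CH00}. Connectedness of contact sets is a condition familiar from the theory of taut sets \cite{Ku84}.

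\section{Mean curvature of the parallel sets}
Let $A\subset\rd$ be compact and nonempty, $d_A$ its distance function and $\Sigma_A(x)$ the set of points of $A$ nearest to $x$. A number $r>0$ is \emph{regular} if $x\notin\conv\Sigma_A(x)$ whenever $d_A(x)=r$. The regular values form an open set. We call $A$ \emph{regular} if almost every $r>0$ is regular. This is automatic if $\dim\aff A\le3$, see \cite{Fu85}.

For regular $r$, the set $\widetilde A_r=\{d_A\ge r\}$ is a regular sublevel set of the locally semiconvex function $-d_A$. It has positive reach, and its unit normals at a boundary point $x$ are the vectors $(p-x)/|p-x|$ with $p\in\conv\Sigma_A(x)$; see \cite{Fu85} and \cite[\S2.4]{Cl83}. One puts $C_k(A_r)=(-1)^{d-1-k}C_k(\widetilde A_r)$ for $k\le d-1$, as in \cite{WZ13}. By Federer's Steiner formula \cite{F59}, for small $t>0$,
\begin{equation}\label{steiner}
\Ha^{d-1}\big(\{d_{\widetilde A_r}=t\}\big)=2C_{d-1}(A_r)-2\pi C_{d-2}(A_r)\,t+O(t^2).
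\end{equation}
For $d=2$, $C_0(A_r)$ is the Euler characteristic $\chi(A_r)$.

The convex function
\[
\psi(x)=\tfrac12\big(|x|^2-d_A(x)^2\big)=\max_{a\in A}\big(\langle x,a\rangle-\tfrac12|a|^2\big)
\]
has subdifferential $\partial\psi(x)=\conv\Sigma_A(x)$. Each $z\in\rd$ has a unique decomposition
\[
z=X(z)+p(z),\qquad p(z)\in\partial\psi(X(z)).
\]
The maps $X$ and $p$ are $1$-Lipschitz gradients of convex functions. Hence, almost everywhere, $P=DX$ and $Q=Dp$ are symmetric and positive semidefinite, and $P+Q=I$. Put
\[
\rho=d_A\circ X,\qquad v=X-p,\qquad \theta=|v|/\rho,\qquad \nu=v/|v|.
\]
On $\{\rho>0\}$ we have $\theta\le1$, with equality if and only if $p\in\Sigma_A(X)$. The subgradient inequality gives $\nabla(\psi\circ X)=Pp$ a.e. Since $Dv=P-Q$, it follows that
\begin{equation}\label{grad}
\nabla\rho^2=2Pv,\qquad \nabla(\rho^2-|v|^2)=2Qv\qquad\text{a.e.}
\end{equation}

Define $e_j\ge0$ by $\det(P+tQ)=\sum_je_jt^j$. Almost every $x$ has a single nearest point $\xi(x)$, and hence a single preimage under $X$. By the area formula, for bounded Borel functions $f$ with compact support,
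\begin{equation}\label{area}
\int f(X,p)\,e_0\,dz=\int f(x,\xi(x))\,dx,\qquad\text{and}\qquad e_0=0\ \text{ a.e.\ on }\{\theta<1\}.
\end{equation}
On $\{v=0\}$ we have $P=Q=I/2$ a.e. So $\{v=0,\rho>0\}$ is a null set by \eqref{area}, and $\nu$ is defined a.e.\ on $\{\rho>0\}$. There we define $\sigma$ and $\tau$ by
\[
\sigma=\langle\adj(P)Q\nu,\nu\rangle,\qquad\langle\adj(P+tQ)P\nu,\nu\rangle=e_0+\tau t+O(t^2),
\]
where $\adj$ is the adjugate matrix. Diagonalizing $P$ and $Q$ simultaneously, one sees that
\[
\sigma\ge0,\qquad\tau\ge0,\qquad\sigma+\tau=e_1=\tr(\adj(P)Q).
\]
By the second formula in \eqref{grad}, $\sigma=0$ a.e.\ on $\{\theta=1\}$. Thus $\sigma$ is carried by points at which $X$ has more than one nearest point.

\begin{Proposition}\label{P:curv}
If $A$ is regular and $w$ is a bounded Borel function with compact support in $(0,\infty)$, then
\[
2\pi\int_0^\infty w(r)\,r\,C_{d-2}(A_r)\,dr=\int w(\rho)\big((d-1)e_0-\tau\big)\,dz.
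\]
\end{Proposition}

\begin{proof}
Let $J$ be a compact interval of regular values. On $\rho^{-1}(J)$ the length $|v|$ is bounded below, so that $Y_t=X-t\nu$ is Lipschitz. With $M=(1-t/|v|)P+(t/|v|)Q$ we have
\[
DY_t=(I-\nu\nu^T)M+\nu\nu^TP .
\]
This is a rank one perturbation of $M$, and therefore
\[
\det DY_t=\langle\adj(M)P\nu,\nu\rangle=e_0+\frac t{|v|}\big(\tau-(d-1)e_0\big)+O(t^2).
\]
It is a polynomial in $t$ with bounded coefficients, nonnegative for $0\le t\le\inf|v|$. By \eqref{grad}, $(DY_t)^T\nu=P\nu=\nabla\rho/\theta$. Hence, where $\nabla\rho\ne0$, the Jacobian of $Y_t$ along the level set of $\rho$ is $\theta\det DY_t/|\nabla\rho|$.

For a.e.\ $r\in J$, the set $\{\rho=r\}$ is countably $(d-1)$-rectifiable of finite measure, and at $\Ha^{d-1}$-almost all its points the above formulas hold and $\nabla\rho\neq0$; see \cite[\S3.2]{F69}. Let $t>0$ be small, in particular smaller than the reach of $\widetilde A_r$. Then $Y_t$ maps $\{\rho=r\}$ onto $\{d_{\widetilde A_r}=t\}$, and an image point determines $X$ and $\nu$. So each fibre is a point or a segment. By the area formula almost every fibre is finite, hence a point, and
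\[
\Ha^{d-1}\big(\{d_{\widetilde A_r}=t\}\big)=\int_{\{\rho=r\}}\frac{\theta\det DY_t}{|\nabla\rho|}\,d\Ha^{d-1}.
\]
Comparing the coefficient of $t$ with \eqref{steiner}, we get
\[
2\pi rC_{d-2}(A_r)=\int_{\{\rho=r\}}\frac{(d-1)e_0-\tau}{|\nabla\rho|}\,d\Ha^{d-1}.
\]
As $A$ is regular, this holds for a.e.\ $r>0$. Where $\nabla\rho=0$ we have $P\nu=0$ and so $e_0=\tau=0$. The coarea formula completes the proof.
\end{proof}

We shall use the Piola identity for the Lipschitz map $X+tp$: for every Lipschitz vector field $Z$ with compact support,
\begin{equation}\label{piola}
\int\tr\big(\adj(P+tQ)\,DZ\big)\,dz=0.
\end{equation}
For this identity and for the weak continuity of minors used later, see \cite[Ch.~8]{Da08}.

\begin{Lemma}\label{L:id}
For every compact $A$ and $w\in C^1_c(0,\infty)$, with $w$ and $w'$ evaluated at $\rho$,
\begin{align}
\int w\,e_1\,dz&=\int(d\,w+\rho w')\,e_0\,dz,\label{I}\\
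2\int w\,e_2\,dz&=\int\big((d-1)w\,e_1+\rho w'\theta^2\tau\big)\,dz,\label{II}\\
\int w\,(1-\theta^2)e_1\,dz&=2\int w\,\theta^2\sigma\,dz.\label{III}
\end{align}
\end{Lemma}

\begin{proof}
For $Z=Wv$, the integrand in \eqref{piola} is
\[
W\sum_j\big((d-j)e_j-(j+1)e_{j+1}\big)t^j+\langle\adj(P+tQ)v,\nabla W\rangle .
\]
Take $W=w(\rho)$, so that $\nabla W=w'Pv/\rho$. The coefficients of $t^0$ and $t^1$ give \eqref{I} and \eqref{II}; note that $\theta^2e_0=e_0$. Next take $W=w(\rho)\rho^{-2}(\rho^2-|v|^2)$ and $t=0$. All terms containing $e_0$ vanish by \eqref{area}. By \eqref{grad}, the remaining ones give \eqref{III}.
\end{proof}

\begin{Lemma}\label{L:wall}
If $\Sigma_A(y)$ is disconnected, then for every neighbourhood $U$ of $y$ disjoint from $A$,
\[
\int_{\{X\in U\}}(1-\theta^2)e_1\,dz>0 .
\]
\end{Lemma}

\begin{proof}
Split $\Sigma_A(y)$ into disjoint nonempty compact sets $\Sigma_0,\Sigma_1$. Take a smooth function $f$ equal to $i$ on an open set $U_i\supset\Sigma_i$. We may assume that $U$ is an open ball so small that $\Sigma_A(x)\subset U_0\cup U_1$ for $x\in U$.

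Suppose that the integral vanishes. Then $\adj(P)Q\nabla f(p)=0$ a.e.\ on $\{X\in U\}$. Indeed, if $\theta<1$, the positive semidefinite matrix $\adj(P)Q$ has trace $e_1=0$, and if $\theta=1$, then $\nabla f(p)=0$. Apply \eqref{piola} with $t=0$ and $Z=f(p)\zeta(X)$, where $\zeta\in C_c^\infty(U,\rd)$. By \eqref{area} we obtain $\int f(\xi(x))\dv\zeta(x)\,dx=0$. So $f\circ\xi$ is a.e.\ constant on $U$. But a point of the open segment from $y$ to $a\in\Sigma_i$ has $a$ as its only nearest point, so that $f\circ\xi=i$ near it. This is a contradiction.
\end{proof}

\section{Asymptotic behaviour}
In this section $0<s<d$, and $A$ is a regular compact set of finite upper $s$-dimensional Minkowski content, i.e., $V_A(r)=O(r^{d-s})$ as $r\to0$. For $0<\delta<1$ let
\begin{align*}
\cM^s_\delta(A)&=\frac1{|\log\delta|}\int_\delta^1\frac{V_A(r)}{\kappa_{d-s}r^{d-s}}\,\frac{dr}r,\\
\cC^s_\delta(A)&=\frac1{|\log\delta|}\int_\delta^1\frac{2\pi C_{d-2}(A_r)}{(d-s)\kappa_{d-s}r^{d-2-s}}\,\frac{dr}r.
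\end{align*}
For a function $g$ of $z$ we write
\[
\av g=\frac1{(d-s)\kappa_{d-s}|\log\delta|}\int_{\{\delta<\rho\le1\}}\rho^{s-d}g\,dz .
\]
The symbol $o(1)$ refers to $\delta\to0$.

\begin{Theorem}\label{T:gen}
We have
\begin{equation}\label{defect}
\cC^s_\delta(A)=(d-1-s)\cM^s_\delta(A)+\av\sigma+o(1),
\end{equation}
where
\begin{equation}\label{defect2}
0\le\tfrac12\av{(1-\theta^2)e_1}\le\av\sigma\le s\,\cM^s_\delta(A)+o(1).
\end{equation}
If $s<1$, then moreover
\begin{equation}\label{gap}
\av\sigma\ge\frac{s(1-s)}{3(d-s)}\,\cM^s_\delta(A)+o(1).
\end{equation}
\end{Theorem}

\begin{proof}
Apply \eqref{I} and then \eqref{II} to a bump function $w$ equal to $1$ on $[r,2r]$ and supported in $[r/2,3r]$. Together with \eqref{area} this gives
\begin{equation}\label{shell}
\int_{\{r\le\rho\le2r\}}(e_0+e_1+e_2)\,dz=O(r^{d-s}),\qquad 0<r\le1.
\end{equation}
Let $\eta\ge0$ be a smooth cutoff equal to $1$ on $[\delta,1]$ and supported in $[\delta/2,2]$, with $\eta(r)$ and $r\eta'(r)$ bounded independently of $\delta$. Put $w(r)=r^{s-d}\eta(r)$ in \eqref{I} and \eqref{II}. By \eqref{shell},
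\begin{equation}\label{avid}
\av{e_1}=s\av{e_0}+o(1),\qquad 2\av{e_2}=(d-1)\av{e_1}-(d-s)\av{\theta^2\tau}+o(1).
\end{equation}
Formula \eqref{III} is an equality of two measures on $(0,\infty)$, so
\begin{equation}\label{avIII}
\av{(1-\theta^2)e_1}=2\av{\theta^2\sigma}.
\end{equation}
By \eqref{area} and an integration by parts, as in \cite{RW10}, $\av{e_0}=\cM^s_\delta(A)+o(1)$. Proposition~\ref{P:curv} gives
\begin{equation}\label{Ctau}
\cC^s_\delta(A)=(d-1)\av{e_0}-\av\tau .
\end{equation}
Since $\tau=e_1-\sigma$ and $0\le\sigma\le e_1$, we obtain \eqref{defect} and \eqref{defect2}.

By \eqref{avIII}, $\av{\theta^2\tau}=\av{e_1}-3\av{\theta^2\sigma}$. Inserting this in \eqref{avid} yields
\[
3(d-s)\av{\theta^2\sigma}=(1-s)\av{e_1}+2\av{e_2}+o(1),
\]
and \eqref{gap} follows because $e_2\ge0$.
\end{proof}

Thus for $s<1$ no set with positive and finite Minkowski content satisfies the conjectured identity. For $s>1$ there are fractals that do.

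\begin{example}\label{E:ap}\rm
Let $A$ be a bounded Apollonian gasket lying in a plane of $\R^3$, and let $s\in(1,2)$ be its dimension. The number of its discs with radius at least $r$ is comparable to $r^{-s}$ \cite{KO11}, so $V_A(r)$ is comparable to $r^{3-s}$. The points with several nearest points lie on the axes of the discs. On the preimage of a line under $X$, the matrix $P$ has rank at most one a.e., so that $\adj P=0$. Hence $\sigma=0$ a.e., and $\cC^s_\delta(A)=(d-1-s)\cM^s_\delta(A)+o(1)$.
\end{example}

In the plane, \eqref{gap} can be replaced by an optimal bound. For $0<s<1$ put
\[
I_s=\int_0^{\pi/2}\sin^{-s}t\,dt,\qquad b_s=\frac\pi{2I_s}=\frac{\sqrt\pi\,\Gamma(1-\frac s2)}{\Gamma(\frac{1-s}2)}.
\]

\begin{Theorem}\label{T:plane}
Let $d=2$ and $0<s<1$. There is a constant $c>0$, depending only on $s$, such that
\[
\cC^s_\delta(A)\ge b_s\,\cM^s_\delta(A)+c\,\av{e_2}+o(1).
\]
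If $A$ lies on a line, then $\cC^s_\delta(A)=b_s\cM^s_\delta(A)+o(1)$.
\end{Theorem}

The proof rests on an inequality for triangles. Let $g(t)=t\cot t$ and
\[
\gamma=\frac1{I_s}\int_0^{\pi/2}g(t)\sin^{-s}t\,dt\in(0,1).
\]
Integration by parts shows that $s\gamma=1-b_s$. Define
\[
u(\varphi)=\sin^s\varphi\int_0^\varphi(g(t)-\gamma)\sin^{-s}t\,dt,\qquad0\le\varphi\le\pi/2.
\]
Then $u(\pi/2)=0$, and we extend $u$ to $[0,\pi]$ by $u(\pi-\varphi)=-u(\varphi)$. Note that $|u(\varphi)|\le C\sin\varphi$. Here and in the next two proofs, $c$ and $C$ denote positive constants depending only on $s$.

\begin{Lemma}\label{L:tri}
The angles $\varphi_1,\varphi_2,\varphi_3$ of any triangle satisfy
\[
u(\varphi_1)+u(\varphi_2)+u(\varphi_3)\ge c\sin\varphi_1\sin\varphi_2\sin\varphi_3 .
\]
\end{Lemma}

\begin{proof}
On $(0,\pi/2]$ let $q(t)=u(t)/t$, $\mu(t)=t\sin^{-s}t$ and $m=(g-\gamma)/(1-sg)$. Then $\mu(0+)=0$ and $\mu'=(1-sg)\sin^{-s}t>0$, so
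\[
q(\varphi)=\frac1{\mu(\varphi)}\int_0^\varphi m\,\mu'\,dt .
\]
Since $g'(t)\le-2t/3$ and $dm/dg\ge1-s\gamma>0$, we have $m'(t)\le-ct$. As $\mu(\varphi/2)\ge\mu(\varphi)/2$, it follows that $q(\varphi)-m(\varphi)\ge c\varphi^2$. Therefore
\[
q'(\varphi)=\frac{1-sg(\varphi)}\varphi\,\big(m(\varphi)-q(\varphi)\big)\le-c\varphi .
\]
In particular $q>0$ on $(0,\pi/2)$.

Let $\varphi_1\le\varphi_2\le\varphi_3$. If $\varphi_3<\pi/2$, the sum is at least $u(\varphi_1)\ge q(\pi/3)\varphi_1$. Otherwise $\varphi=\varphi_1+\varphi_2\le\pi/2$, and the sum equals
\[
\varphi_1\big(q(\varphi_1)-q(\varphi)\big)+\varphi_2\big(q(\varphi_2)-q(\varphi)\big)\ge c\,\varphi_1\varphi_2\varphi .
\]
Both bounds imply the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:plane}]
We claim that for every compact $A\subset\R^2$ and every nonnegative $\eta\in C^1_c(0,\infty)$,
\begin{equation}\label{calib}
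\int\eta(\rho)\rho^{s-2}(\gamma e_1-\tau-c\,e_2)\,dz\ge-C\int|\eta'(\rho)|\rho^{s-1}e_1\,dz .
\end{equation}

Let first $A$ be finite and in general position. The $z$-plane is tiled by the sums of a Voronoi face and its dual Delaunay face. On such a tile $e_j=1$ if the Delaunay face has dimension $j$, and the other $e_i$ vanish.

Consider a Delaunay edge of length $2\alpha$. Let $y\in[-\alpha,\alpha]$ be the coordinate along it, and $h$ the signed distance from it along the dual Voronoi edge. On the corresponding rectangle, $\rho^2=\alpha^2+h^2$ and $\tau=h^2/(h^2+y^2)$. Let $\varphi\in(0,\pi)$ be given by $\cot\varphi=h/\alpha$. On $(0,\pi/2)$ we have $u'=su\cot\varphi+g-\gamma$. Using this for $h>0$, and symmetry for $h<0$, we find
\[
\rho^{s-2}\int_{-\alpha}^\alpha(\gamma-\tau)\,dy=2\rho^{s-2}\Big(\gamma\alpha-|h|\arctan\frac\alpha{|h|}\Big)=2\frac d{dh}\big(\rho^su(\varphi)\big).
\]
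Multiply by $\eta(\rho)$ and integrate by parts along the Voronoi edge. Since $|u(\varphi)|\le C\alpha/\rho$, the terms containing $\eta'$, summed over all edges, are bounded in absolute value by $C\int|\eta'|\rho^{s-1}e_1\,dz$.

Each endpoint of a Voronoi edge is the circumcentre of a Delaunay triangle $\Delta$. If $h$ increases towards the side of the third vertex of $\Delta$, this is the upper endpoint, and there $\varphi$ is the angle of $\Delta$ at that vertex. So a triangle with circumradius $R$ and angles $\varphi_i$ contributes the boundary terms
\[
2\eta(R)R^s\sum_iu(\varphi_i)\ge c\,\eta(R)R^{s-2}\Ha^2(\Delta),
\]
by Lemma~\ref{L:tri} and $\Ha^2(\Delta)=2R^2\prod_i\sin\varphi_i$. This proves \eqref{calib} for such sets.

Now let finite sets in general position converge to $A$ in the Hausdorff metric. Their maps $X,p,\rho$ converge locally uniformly, and $\nu$ converges a.e.\ on $\{\rho>0\}$. The entries and the determinant of $P$ converge weakly$^*$ in $L^\infty$. The functions $e_1$, $e_2$ and $\sigma=\langle\adj(P)\nu,\nu\rangle-\det P$ are affine in these quantities. Hence \eqref{calib} passes to the limit.

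With the cutoff $\eta$ from the proof of Theorem~\ref{T:gen}, \eqref{calib} and \eqref{shell} give $\av\tau\le\gamma\av{e_1}-c\av{e_2}+o(1)$. The asserted inequality follows from \eqref{avid}, \eqref{Ctau} and $1-s\gamma=b_s$.

If $A$ lies on a line, approximate it by finite subsets. There are no triangles and no boundary terms, so the same argument gives $\av\tau=\gamma\av{e_1}+o(1)$.
\end{proof}

\section{Application to self-similar sets}
Let $F\subset\rd$ be the attractor of contracting similarities $S_1,\dots,S_N$, $N\ge2$, with ratios $r_i$. We assume the open set condition (OSC). By Schief \cite{schief}, there is a bounded open set $O$ with $O\cap F\neq\emptyset$ such that the sets $S_iO$ are disjoint subsets of $O$. The dimension $D$ of $F$ is given by $\sum_ir_i^D=1$, and we assume $D<d$. The upper Minkowski content of $F$ is finite, and by Gatzouras \cite{gatzouras} the average Minkowski content $\widetilde\cM^D(F)=\lim_{\delta\to0}\cM_\delta^D(F)$ exists and is positive. For regular $F$ we put
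\[
\underline\cC^D(F)=\liminf_{\delta\to0}\cC^D_\delta(F).
\]
Whenever the fractal curvature of order $d-2$ exists, as an essential limit or as an average limit, it equals $(d-D)\kappa_{d-D}\,\underline\cC^D(F)/2\pi$.

We call $F$ \emph{flat} if $D=\dim\aff F$. A set of non-integer dimension is never flat.

\begin{Theorem}\label{T:main}
Let $F\subset\rd$ be a regular self-similar set satisfying OSC, with $D<d$. Then
\[
\underline\cC^D(F)\ge(d-1-D)\,\widetilde\cM^D(F),
\]
with equality if $F$ is flat. If $F$ is not flat, the inequality is strict in each of the following cases:
\begin{enumerate}
\item[(a)] $\dim\aff F\le3$;
\item[(b)] $F$ contains no line segment;
\item[(c)] $\conv F$ is a polytope.
\end{enumerate}
In particular, for $d\le3$, where regularity is automatic, equality holds if and only if $F$ is flat.
\end{Theorem}

Condition (c) holds if the orthogonal parts of the $S_i$ generate a finite group. Indeed, any linear functional attains its maximum on $F$ at a point with an address in which each letter depends only on the product of the preceding orthogonal parts, and there are finitely many such addresses.

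\begin{Theorem}\label{T:col}
Let $F\subset\R^2$ be a self-similar set satisfying OSC, with $D<1$. Then $\underline\cC^D(F)\ge b_D\,\widetilde\cM^D(F)$, with equality if and only if $F$ lies on a line.
\end{Theorem}

\begin{Corollary}
Z\"ahle's conjecture fails for every non-flat set as in Theorem~\ref{T:main} with $D<d-1$ that satisfies {\rm (a)}, {\rm (b)} or {\rm (c)}. For $d=2$ and each $D\in(0,1)$ it fails for every choice of normalizing constants depending only on $d$, $D$ and $k$.
\end{Corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{T:main}, since $d-2>D-1$. For the second, consider two homotheties of ratio $2^{-1/D}$ with distinct centres, and three homotheties of ratio $3^{-1/D}$ centred at the vertices of a triangle. Both attractors have dimension $D$. By Theorem~\ref{T:col} their quotients $\underline\cC^D/\widetilde\cM^D$ differ.
\end{proof}

We turn to the proofs of the two theorems. Let $G$ be the set of all $x$ such that the closed ball with centre $x$ and radius $d_F(x)$ lies in $O$. It is open and contains $F\cap O$. For a word $\omega$ we use the usual notation $S_\omega$ and $r_\omega$. Since $F\subset\overline O$, we have
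\begin{equation}\label{local}
F\cap S_\omega O=S_\omega(F\cap O).
\end{equation}

\begin{Lemma}\label{L:pos}
Let $g$ be $(1-\theta^2)e_1$ or $e_2$, formed for $A=F$, and let $s=D$. If $\int_{\{X\in G,\,\rho>0\}}g\,dz>0$, then $\liminf_{\delta\to0}\av g>0$.
\end{Lemma}

\begin{proof}
Choose $0<a<a'$ such that $Z=\{X\in G,\ a\le\rho\le a'\}$ satisfies $c:=\int_Z\rho^{D-d}g\,dz>0$. By \eqref{local}, $\Sigma_F(S_\omega x)=S_\omega\Sigma_F(x)$ for $x\in G$. The map $z\mapsto S_\omega X(z)+S_\omega p(z)$ is a similarity of ratio $r_\omega$. On the open set $\{X\in G\}$ it therefore multiplies $\rho$ by $r_\omega$ and preserves $g$. So the integral of $\rho^{D-d}g$ over the image $Z_\omega$ of $Z$ is $c\,r_\omega^D$.

For $0<t<1$ let $\Omega(t)$ be the set of minimal words with $r_\omega<t$. The sets $Z_\omega$, $\omega\in\Omega(t)$, are disjoint, since $X(Z_\omega)\subset S_\omega O$. Moreover $\sum_{\omega\in\Omega(t)}r_\omega^D=1$. Hence the integral of $\rho^{D-d}g$ over $\{at\min_ir_i\le\rho\le a't\}$ is at least $c$. Now let $t$ run through a geometric sequence for which these ranges of $\rho$ are disjoint.
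\end{proof}

The geometric part of the argument is the following statement. Its proof is given at the end of the section.

\begin{Proposition}\label{P:geo}
If $F$ is not flat and satisfies {\rm (a)}, {\rm (b)} or {\rm (c)}, then $\Sigma_F(y)$ is disconnected for some $y\in G$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The inequality follows from Theorem~\ref{T:gen}. It is strict in the stated cases by \eqref{defect2}, Proposition~\ref{P:geo} and Lemmas~\ref{L:wall} and~\ref{L:pos}.

Let $F$ be flat, and let $B$ be its boundary relative to $\aff F$. By \cite{schief} the relative interior of $F$ is nonempty, so it contains a piece $S_\omega F$. For $\Ha^D$-almost every point of $F$, the word $\omega$ occurs in its address, and such a point is interior. Thus $\Ha^D(B)=0$, and $V_B(r)=o(r^{d-D})$ because $B$ is a compact subset of a $D$-plane.

A point with several nearest points in $F$ has them in $B$. Take a smooth $f$ with values in $[0,1]$, equal to $1$ on $B_{2r}$ and supported in $B_{3r}$, with $|\nabla f|\le2/r$. By \eqref{piola} with $t=0$ and $Z=f(X)v$,
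\[
\int_{\{r\le\rho\le2r\}}\sigma\,dz\le\int f(X)e_1\,dz=\int\big(d\,f(X)+\langle v,\nabla f(X)\rangle\big)e_0\,dz\le(d+6)V_B(3r).
\]
Hence $\av\sigma\to0$, and \eqref{defect} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:col}]
By Theorem~\ref{T:plane} and Lemma~\ref{L:pos}, it suffices to show that $e_2=\det Dp$ has positive integral over $\{X\in G,\rho>0\}$ if $F$ is not collinear.

In that case, arbitrarily near a fixed point of $F\cap O$ there are mutually similar triangles with vertices in $F$ and arbitrarily small diameter $\ell$. Fix $c>0$ so small that the points $q$ for which the disc of radius $c\ell$ about $q$ lies in such a triangle form a set of positive area. For such $q$,
\[
2\psi(x)-2\langle q,x\rangle+|q|^2=|x-q|^2-d_F(x)^2\ge2c\ell|x-q|-\ell^2 .
\]
The left side is nonpositive at $x=q$. So it has a minimum point $x$ with $|x-q|\le\ell/2c$, and $q\in\partial\psi(x)$. If $\ell$ is small then $x\in G$, and if $q\notin F$ then $x\notin F$. Since $F$ has zero area, $p$ maps $\{X\in G,\rho>0\}$ onto a set of positive area. The area formula completes the proof.
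\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:geo}]
We work in $\aff F$, identified with $\R^n$, so that $D<n$. Fix $x_0\in F\cap O$ and $\ep>0$ such that $B(x_0,3\ep)\subset G$. Assume that $\Sigma_F(y)$ is connected for all $y\in B(x_0,3\ep)$. We derive a contradiction in five steps.

\medskip
\emph{Step 1. No nonzero linear functional has a local maximum on $F$ at a point of $F\cap O$.}

Otherwise, by \eqref{local}, such points are dense in $F$. Let $a\in F\cap B(x_0,\ep)$ be one of them, with functional $\langle\cdot,e\rangle$, $|e|=1$. The open balls $B(a+te,t)$ miss $F$ for small $t>0$. Let $t_0$ be the largest $t\le\ep$ for which they do. If $t_0<\ep$, then the points of $F$ in slightly larger balls stay away from $a$. So $\Sigma_F(a+t_0e)$ contains $a$ as an isolated point and also some other point, contrary to our assumption. Thus $t_0=\ep$, that is,
\begin{equation}\label{supp}
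\langle a'-a,e\rangle\le|a'-a|^2/2\ep\qquad\text{for all }a'\in F.
\end{equation}
By density and compactness, every $a\in F\cap B(x_0,\ep)$ has a unit vector $e$ satisfying \eqref{supp}.

Cover the unit sphere by finitely many closed balls of radius $\beta$ centred on it. The points $a$ having such a vector in a given ball form a relatively closed set. One of these finitely many sets has an interior point relative to $F$, and so contains arbitrarily small pieces $S_\omega F$. Applying \eqref{supp} to pairs of points of such a piece, we see that its width in some direction is at most $2\beta$ times its diameter. The same is then true of $F$. As $\beta$ is arbitrary, $F$ lies in a hyperplane of $\R^n$, which is false.

\medskip
\emph{Step 2. Tangent sets.}

A \emph{tangent set} is a limit $K$, in the sense of Kuratowski, of sets $F^k=(F-a_k)/t_k$ with $a_k\in F$, $a_k\to x_0$ and $t_k\to0$. By a diagonal argument, any limit of $(K-b_k)/s_k$, with bounded $b_k\in K$ and $s_k\to0$, is again a tangent set.

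By OSC, the number of $\omega\in\Omega(t)$ for which $S_\omega F$ meets a given ball of radius $Rt$ is bounded in terms of $R$. So, after passing to a subsequence, $K$ is a locally finite union of similar copies $K_i$ of $F$, its \emph{pieces}, with the following property. There are similarities $h_{i,k}$, tending to the identity as $k\to\infty$, such that in any given ball $U$ and for large $k$, the set $F^k$ coincides with the union of those $h_{i,k}K_i$ for which $K_i$ meets $\overline U$. Subdividing, we can make the pieces as small as we like.

Since $F$ has empty interior, there are points $a_k\in F$ tending to $x_0$ which lie on the boundaries of open balls disjoint from $F$. Choose $t_k$ much smaller than the radii of these balls. We obtain a unit vector $e$ and a tangent set $K$ such that
\begin{equation}\label{half}
K\subset\{\langle\cdot,e\rangle\le0\},\qquad K\cap H\neq\emptyset,\qquad\text{where }H=e^\perp .
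\end{equation}
We keep $e$ and $H$ fixed.

\medskip
\emph{Step 3. There are no tangent set $K$ satisfying \eqref{half}, open set $U$, affine subspace $L\subset H$ and $c>0$ such that}
\begin{enumerate}
\item[(i)] $T=K\cap H\cap U$ \emph{is nonempty, and each of its nonempty relatively open subsets has affine hull} $L$;
\item[(ii)] $\langle y,e\rangle\le-c\,d_L(y)$ \emph{for all} $y\in K\cap U$.
\end{enumerate}

Suppose there are. Make the pieces small, and take a ball $U'\subset U$ meeting $T$ such that all pieces meeting $\overline{U'}$ lie in $U$. If one of them does not contain $T\cap U'$, shrink $U'$ so that it still meets $T$ while its closure misses that piece. After finitely many steps, all the pieces $K_1,\dots,K_m$ meeting $\overline{U'}$ contain $T\cap U'$.

Let $\pi$ be the orthogonal projection onto $L$. For large $k$, the subspace $h_{i,k}L$ is a graph over $L$. Hence there is an affine function $\ell_{i,k}$ on $L$ such that
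\[
\Lambda_{i,k}(y)=\langle y,e\rangle-\ell_{i,k}(\pi y)
\]
vanishes on $h_{i,k}L$, and $\ell_{i,k}\to0$. The affine function $\Lambda_{i,k}\circ h_{i,k}$ vanishes on $L$, and its gradient tends to $e$. By (ii), for large $k$,
\begin{equation}\label{below}
\Lambda_{i,k}\le0\quad\text{on }h_{i,k}K_i .
\end{equation}

Pass to a subsequence such that, for each pair $i,j$, either $\ell_{i,k}=\ell_{j,k}$ for all $k$, or $\ell_{i,k}-\ell_{j,k}$ divided by its norm converges to a nonzero affine function on $L$. By (i), some $a\in T\cap U'$ is not a zero of any of these finitely many limits. On a fixed neighbourhood of $a$ in $L$ and for large $k$, one of the functions, say $\ell_{1,k}$, is then at least as large as all the others. By \eqref{below}, $\Lambda_{1,k}\le0$ on $F^k$ in a fixed neighbourhood of $a$, with equality at the point $h_{1,k}a\in F^k$. For large $k$ this point corresponds to a point of $F\cap O$, contradicting Step~1.

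\medskip
\emph{Step 4. Cases {\rm (b)} and {\rm (c)}.}

Assume (c) and take $K$ as in \eqref{half}. Among the open balls $U_0$ meeting $K\cap H$, choose one for which $L=\aff(K\cap H\cap U_0)$ has the least dimension. Make the pieces small, and take a ball $U\subset U_0$ meeting $K\cap H$ such that the pieces meeting $U$ lie in $U_0$. Then (i) holds. The convex hulls of these pieces have finitely many vertices, each of which lies either in $L$ or strictly below $H$. So (ii) holds at these vertices for some $c>0$, and by convexity on $K\cap U$. This contradicts Step~3.

Next we show, without using (a), (b) or (c), that
\begin{equation}\label{line}
K\cap H\text{ contains a line, for some tangent set $K$ satisfying \eqref{half}.}
\end{equation}
Say that a closed set $T$ \emph{has a peak} if $\max_{T\cap B}f>\max_{T\cap\partial B}f$ for some closed ball $B$ and linear functional $f$, where $\max\emptyset=-\infty$. By a small perturbation we may take $f\ne0$. If a limit of closed sets has a peak, then so do all but finitely many of them, with the same $B$ and $f$. By Step~1, tangent sets have no peak. Further, suppose that $\{f'=0\}$ is a supporting hyperplane of $T\subset\{f'\le0\}$, and that $T\cap\{f'=0\}$ has a peak with functional $f$. Then $T$ has one with functional $f+tf'$ for large $t$.

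Consider the nonempty closed sets $T$ without a peak that are contained in $K\cap H$ for some tangent set $K$ satisfying \eqref{half}. The set $K\cap H$ itself is one. Choose $T$ with $\dim\aff T$ least. Suppose $T\neq\aff T$. Take $y\in\aff T\setminus T$ and a point $b\in T$ nearest to $y$. Blow up $T$ and $K$ at $b$ along a common sequence of scales, and intersect the limit of $T$ with its supporting hyperplane $(y-b)^\perp$. The result is a set of the same kind with an affine hull of smaller dimension. So $T=\aff T$. A single point has a peak, and \eqref{line} follows.

A bounded segment of the line in \eqref{line} is covered by finitely many pieces, so one piece contains a segment. This settles case (b).

\medskip
\emph{Step 5. Case {\rm (a)}.}

Let $K$ and a line $L\subset K\cap H$ be as in \eqref{line}. Then $n\ge2$. If $n=2$, then $L=H$ and (i), (ii) hold with $c=1$, contrary to Step~3.

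Let $n=3$. Condition (ii) fails in every neighbourhood of a fixed point of $L$ and for every $c>0$, since it would imply (i). So there are points $y_k\in K$ converging to that point, with $s_k=d_L(y_k)>0$ and $\langle y_k,e\rangle/s_k\to0$. Blow up $K$ at the projections of $y_k$ onto $L$, with the scales $s_k$. We get a tangent set, again called $K$, which satisfies \eqref{half} and for which $T=K\cap H$ contains a line and a point off that line.

By Step~3, applied with $H$ in place of $L$, there are a point $a\in T$ and a line $L'\subset H$ containing all points of $T$ near $a$. Consider the open discs in $H$ tangent to $L'$ at $a$, on a side of $L'$ that meets $T$. Small ones miss $T$ and large ones do not. Let $y$ be the centre of the largest one that misses $T$. Then $\Sigma_T(y)=\{a\}\cup\Sigma_1$, where $\Sigma_1$ is compact and nonempty and $a\notin\Sigma_1$.

Take disjoint open sets $U_0\ni a$ and $U_1\supset\Sigma_1$ in $\R^3$, and $a_1\in\Sigma_1$. Let $\Gamma$ be the polygonal path from $y_0=(y+a)/2$ through $y$ to $y_1=(y+a_1)/2$. Then
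\begin{equation}\label{path}
\Sigma_T(x)\subset U_0\cup U_1\ \ (x\in\Gamma),\qquad\Sigma_T(y_0)\subset U_0,\qquad\Sigma_T(y_1)\subset U_1 .
\end{equation}
The points of $K$ nearest to $x+te$ are the points $q\in K$ minimizing $|x-q|^2-2t\langle q,e\rangle$. As $t\to\infty$ and $x\to x'$ in $\Gamma$, they stay bounded and accumulate only in $\Sigma_T(x')$. So for some large $t$, \eqref{path} holds with $\Sigma_K(\cdot+te)$ in place of $\Sigma_T$. For this $t$ and large $k$ it also holds with $\Sigma_{F^k}(\cdot+te)$.

For large $k$, the sets $\Sigma_{F^k}(x+te)$, $x\in\Gamma$, are connected by our assumption. Each of them therefore lies in $U_0$ or in $U_1$. Both are open conditions on $x$, and both occur. This contradicts the connectedness of $\Gamma$.
\end{proof}

\noindent{\bf Remark.}
Step~1 does not use (a), (b) or (c). Hence, in any dimension, the inequality of Theorem~\ref{T:main} is strict as soon as a linear functional that is not constant on $F$ has a local maximum on $F$ at one point of $F\cap O$. A non-flat set attaining equality would have no such point. It would also span at least four dimensions, contain segments and have an infinite rotation group. We have not been able to exclude such sets.

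\end{document}
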